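\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Rep}{Rep}

\title{The Heisenberg Group, Undecidability, and Free Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no algorithm decides whether an element of the integral group ring of the discrete Heisenberg group $H$ is positive in all unitary representations. This holds although $H$ is nilpotent and residually finite-dimensional, so that norms can be computed to any precision. Among groups of polynomial growth, positivity is decidable exactly for the virtually abelian ones. The proof realizes the polynomials of bounded degree that are nonnegative on $\Z^k$ as a linear section of the positive cone of $\C H$. We use this to determine all convex sets that are defined by a linear inequality with coefficients in $\Z H$. With real coefficients, every compact convex set occurs. Thus the free convex hull of the representations of $H$, which was known not to be semialgebraic, is universal.
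\end{abstract}

\maketitle

\section{Introduction}

A Positivstellensatz explains the positivity of an element of a $*$-algebra by an algebraic identity. In a group algebra $\C G$, a hermitian element $a$ is positive in all unitary representations if and only if $a+\varepsilon$ lies in the quadratic module $\Sigma^2\C G$ of sums of hermitian squares for all $\varepsilon>0$ (see \cite{schm}). For free groups the $\varepsilon$ can be dropped and positivity is decidable (see \cite{mcc,nt,fnt}, and \cite{jkm} for recent developments). For abelian groups positivity is decidable by Tarski's theorem. At the other extreme, Mehta, Slofstra and Zhao \cite{msz} proved that it is undecidable for products of two free groups. The $C^*$-algebras of these products are not even residually finite-dimensional (r.f.d.), by \cite{mip,kirch}.

For finitely presented groups that are r.f.d., norms can be approximated effectively from above and from below \cite{fnt}. Alekseev, Netzer and Thom \cite{ant} studied this property for general quadratic modules, together with the convex hulls of their representations. They showed that these hulls are not semialgebraic for the discrete Heisenberg group $H$, using the boundary of the Hofstadter butterfly. This rules out one method of deciding positivity in $\C H$. It leaves open whether there is another method, and which convex sets actually occur.

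We answer both questions. Section \ref{prelim} collects the tools, in particular a way to clear denominators in $\C H$ without changing positivity. Section \ref{main} contains the main result, Theorem \ref{embed}. It provides a computable linear map $\Phi$, from polynomials of bounded degree in $k$ variables to $\C H$, such that
\[
\Phi(f)\text{ is positive}\quad\Longleftrightarrow\quad f\geq 0\text{ on }\Z^k .
\]
Hence positivity in $\Z H$ is undecidable, and the analogue of Hilbert's 17th problem has a negative answer for $H$. In Section \ref{convex} we characterize the convex sets defined by linear inequalities over $\Z H$ (Theorem \ref{char}). We show that a single finite-dimensional slice of the positive cone has all compact convex subsets of $\R^n$ among its sections (Theorem \ref{univ}). Undecidability persists for nearest-neighbour operators of Harper type with matrix coefficients of one fixed size (Corollary \ref{harper}). Finally, for groups of polynomial growth all these phenomena occur as soon as the group is not virtually abelian (Theorem \ref{dich}).

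To our knowledge, no nilpotent group with undecidable positivity problem was known before. The closest result we know for amenable groups is due to Grabowski \cite{grab}, and concerns zero divisors for a power of the lamplighter group. Deducing undecidability and the failure of sums of squares from polynomial inequalities on integer points is the strategy of Hatami and Norine \cite{hn} for graph densities. The idea of hiding several unknowns in one real parameter goes back to Richardson \cite{rich}. Our parameter is the value of the central generator of $H$.

\section{Positivity and denominators}\label{prelim}

\begin{Def}
Let $G$ be a group. A hermitian element $a\in\C G$ is \emph{positive}, written $a\geqslant0$, if $\varrho(a)\geqslant 0$ for every unitary representation $\varrho$ of $G$. For finitely generated $G$, the \emph{positivity problem} asks to decide whether a given hermitian $a\in\Z G$ is positive.
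\end{Def}

It suffices to test irreducible representations. If $G$ is a subgroup of $G'$, then $C^*(G)$ embeds into $C^*(G')$, so positivity of $a\in\C G$ means the same in both groups. Throughout we write
\[
H=\langle u,v,c\mid uv=cvu,\ uc=cu,\ vc=cv\rangle .
\]
We use the following standard facts.
\begin{itemize}
\item Since $H$ is amenable, positivity can be tested in the regular representation. Since $H$ is also residually finite, it is r.f.d.\ \cite{bl}, so positivity can equally be tested in the finite-dimensional representations.
\item The ring $\Q H$ is a noetherian domain \cite{pass}. It thus satisfies the Ore condition: for $b,d\in\Q H$ with $d\neq0$ there are $e\neq0$ and $e'$ with $be=de'$. Such elements can be found by search.
\item Every recursively enumerable (r.e.) subset of $\Z^p$ is a projection of the set of integer zeros of an integer polynomial. In particular, the set of integer polynomials that have an integer zero is r.e.-complete. This is the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat}.
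\end{itemize}

We call an irreducible unitary representation $\varrho$ of $H$ \emph{magnetic} if the scalar $\varrho(c)$ is different from $1$.

\begin{Ex}
Let $N\geq2$, $\omega=e^{2\pi i/N}$ and $\alpha,\beta\in\T$. On the Hilbert space with orthonormal basis $(e_j)_{j\in\Z/N}$, the formulas
\[
ue_j=\alpha\omega^je_j,\qquad ve_j=\beta e_{j+1},\qquad c=\omega
\]
define a magnetic representation $\varrho_{N,\alpha,\beta}$.
\end{Ex}

\begin{Lemma}\label{generic}
Let $0\neq d\in\C H$. For all but finitely many $N$, the matrix $\varrho_{N,\alpha,\beta}(d)$ is invertible for a dense set of $(\alpha,\beta)\in\T^2$.
\end{Lemma}

\begin{proof}
Write $d=\sum_{j\leq J}d_j(u,c)v^j$ with Laurent polynomials $d_j$ and $d_J\neq0$. The determinant of $\varrho_{N,\alpha,\beta}(d)$ is a Laurent polynomial in $\alpha$ and $\beta$. Its coefficient at $\beta^{NJ}$ is $\pm\prod_{j}d_J(\alpha\omega^j,\omega)$. This is nonzero unless $d_J(\cdot,\omega)$ vanishes identically, which happens for only finitely many $\omega$.
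\end{proof}

\begin{Def}
A \emph{rational expression} is a formal expression built from elements of $\Q H$ by sums, products and inverses, where we only invert expressions whose value is an invertible operator in every magnetic representation. The value of $X$ in a magnetic representation $\varrho$ is denoted by $\varrho(X)$.
\end{Def}

Note that $\varrho_{N,\alpha,\beta}(X)$ depends continuously on $(\alpha,\beta)$. The adjoint of a rational expression is given by the reversed expression with all constants replaced by their adjoints.

\begin{Lemma}\label{ore}
From rational expressions $X_1,\ldots,X_t$ one can compute $d,b_1,\ldots,b_t\in\Q H$ with $d\neq0$, such that $\varrho(X_i)\varrho(d)=\varrho(b_i)$ for all $i$ and all magnetic $\varrho$.
\end{Lemma}

\begin{proof}
By the Ore condition, finitely many nonzero elements have a nonzero common right multiple. So it is enough to treat one expression, and we use induction on its length. Suppose that $Xd=b$ and $X'd'=b'$ in all magnetic representations, with $d,d'\neq0$.

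For the sum, choose $de=d'e'\neq0$. Then $(X+X')de=be+b'e'$. For the product, choose $e\neq0$ and $e'$ with $b'e=de'$. Then $XX'(d'e)=be'$. If $X$ is invertible in all magnetic representations, then $X^{-1}b=d$. Here $b\neq0$, since otherwise $d$ would vanish in all magnetic representations, contradicting Lemma \ref{generic}.
\end{proof}

\section{Undecidability of positivity}\label{main}

\begin{Thm}\label{embed}
Given $k,\delta\geq1$, one can compute a linear map $\Phi$ from the real polynomials of degree at most $\delta$ in $k$ variables to the hermitian elements of $\R H$. It sends integer polynomials into $\Z H$, and for every $f$ the following are equivalent:
\begin{itemize}
\item[(i)] $f\geq0$ on $\Z^k$.
\item[(ii)] $\Phi(f)$ is positive.
\item[(iii)] For some $0\neq d'\in\C H$, the element $d'^*\Phi(f)d'$ is positive in all finite-dimensional representations.
\end{itemize}
\end{Thm}

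We think of $u$ as a position on the circle, and of $v$ as one step of a walk. We will write down a rational expression that sums over all walks with $k+1$ consecutive legs. Each walk gets a nonnegative weight, multiplied by a value of $f$ that is determined by the lengths of its legs. On almost $v$-invariant vectors, this sum is almost nonnegative if $f\geq0$ on $\Z^k$. On the other hand, for suitable values of $c$ close to $1$ a single walk dominates the sum, and this walk can be made to select any given point of $\Z^k$.

We now carry this out. Put
\[
\nu=2\delta,\qquad K=2^k(k+\nu+3),\qquad B=K(k+1)+k+\nu+3 .
\]
Consider the expressions
\[
s=\frac{2-c-c^{-1}}8,\qquad h=\frac{2+u+u^{-1}}4,\qquad y=\frac{2-u-u^{-1}}{8s},
\]
\[
Y=(1-s)hv,\qquad W=(1-Y)^{-1},
\]
and the weights
\[
g_*=\Big(\frac s{s+y}\Big)^K,\qquad g_i=\Big(\frac{s}{s+p_i^2}\Big)^K,\quad\text{where } p_i=s\,y^{2^{k-i+1}}-1\quad(0\leq i\leq k).
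\]
In a magnetic representation, $s$ is a scalar in $(0,\frac12]$ and $y\geqslant0$. The operators $h,g_*,g_0,\ldots,g_k$ are functions of $u$ with values in $[0,1]$, and $\|Y\|\leq1-s$. So all of these are rational expressions.

For $m=(m_0,\ldots,m_k)\in\N^{k+1}$, where $0\in\N$, set $n_i(m)=m_0+\cdots+m_i$ and $|m|=n_k(m)$. To a polynomial $f$ of degree at most $\delta$ we associate the polynomial
\[
F(m)=f\big(n_1(m)-n_0(m)^2,\ \ldots,\ n_k(m)-n_{k-1}(m)^2\big),
\]
of degree at most $\nu$. Expand $F$ and $|m|F$ in the binomial basis:
\[
F(m)=\sum_{|j|\leq\nu}F_j\prod_{i=0}^k\binom{m_i+j_i}{j_i},\qquad
|m|F(m)=\sum_{|j|\leq\nu+1}F'_j\prod_{i=0}^k\binom{m_i+j_i}{j_i}.
\]
Then define
\begin{align*}
Z(f)&=\sum_jF_j\;g_kW^{j_k+1}g_{k-1}W^{j_{k-1}+1}\cdots g_0W^{j_0+1}g_*,\\
E(f)&=\sum_jF'_j\;s^{-|j|-k-1},\\
X(f)&=Z(f)+Z(f)^*+E(f)\big(s^{-B}(1-v)^*(1-v)+s^B\big).
\end{align*}
These depend linearly on $f$, and they are rational expressions if $f$ has rational coefficients. Since $(1-z)^{-j-1}=\sum_{m\geq0}\binom{m+j}{j}z^m$, we have norm convergent expansions
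\begin{align}
Z(f)&=\sum_{m\in\N^{k+1}}F(m)\;g_kY^{m_k}g_{k-1}Y^{m_{k-1}}\cdots g_0Y^{m_0}g_*,\label{walks}\\
E(f)&=\sum_{m\in\N^{k+1}}|m|\,F(m)\,(1-s)^{|m|}\label{E}
\end{align}
in every magnetic representation.

\begin{Lemma}\label{sound}
If $f\geq0$ on $\Z^k$, then $X(f)\geqslant0$ in every magnetic representation.
\end{Lemma}

\begin{proof}
Since $c$ acts as a scalar, conjugation by $v$ preserves the commutative $C^*$-algebra generated by $u$. Moving all factors $v$ to the right, we get
\[
g_kY^{m_k}\cdots g_0Y^{m_0}g_*=(1-s)^{|m|}\,\psi_m\,v^{|m|},
\]
where $\psi_m$ is a product of commuting positive contractions. For every vector $\xi$,
\[
\operatorname{Re}\langle\psi_mv^{|m|}\xi,\xi\rangle
\geq\langle\psi_m\xi,\xi\rangle-\|(v^{|m|}-1)\xi\|\,\|\xi\|
\geq-|m|\,\|(1-v)\xi\|\,\|\xi\| .
\]
All the numbers $F(m)$ are nonnegative. So \eqref{walks} and \eqref{E} give $E(f)\geq0$ and
\[
2\operatorname{Re}\langle Z(f)\xi,\xi\rangle\geq-2E(f)\|(1-v)\xi\|\,\|\xi\|
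\geq-E(f)\big(s^{-B}\|(1-v)\xi\|^2+s^B\|\xi\|^2\big).\qedhere
\]
\end{proof}

\begin{Lemma}\label{complete}
If $f(x)<0$ for some $x\in\Z^k$, then there are infinitely many $N$ such that $X(f)$ is not positive in $\varrho_{N,1,1}$.
\end{Lemma}

\begin{proof}
Let $n_0$ be a large integer, and put
\[
n_i=n_{i-1}^2+x_i\quad(1\leq i\leq k),\qquad T=n_k .
\]
Asymptotic notation refers to $n_0\to\infty$, with $f$ and $x$ fixed. We have $n_0<n_1<\cdots<n_k$ and
\begin{equation}\label{T}
T=n_i^{2^{k-i}}\big(1+O(n_i^{-2})\big)\qquad(0\leq i\leq k).
\end{equation}
Choose an even integer $N$ with $|N-\pi T^2/\sqrt2|\leq1$. Then $N=O(n_0^{2^{k+1}})$. We work in $\varrho_{N,1,1}$, and write $h(j),y(j),\ldots$ for the eigenvalues of $h,y,\ldots$ on $e_j$. Thus
\[
s=\tfrac12\sin^2\frac\pi N=T^{-4}\big(1+O(T^{-2})\big),\qquad
h(j)=\cos^2\frac{\pi j}N,\qquad y(j)=\frac{\sin^2(\pi j/N)}{\sin^2(\pi/N)} .
\]
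The function $y$ is even, and increasing on $[0,N/2]$. For $1\leq j\leq T+1$ we have $y(j)=j^2(1+O(T^{-2}))$.

We first locate the peaks of the weights. Together with \eqref{T}, the above estimates give
\[
p_i(n_i)=O(n_i^{-2}),\qquad p_i(n_i\pm1)=\pm\frac{2^{k-i+2}}{n_i}+O(n_i^{-2}).
\]
By monotonicity, $|p_i(j)|\geq1/n_i$ whenever $|j|\leq N/2$ and $j\neq\pm n_i$. Since also $s=O(n_i^{-4})$, we obtain
\begin{equation}\label{peak}
\frac{g_i(j)}{g_i(n_i)}=\Big(\frac{s+p_i(n_i)^2}{s+p_i(j)^2}\Big)^K=O(n_0^{-2K})\qquad(|j|\leq N/2,\ j\neq\pm n_i),
\end{equation}
uniformly in $j$. Of course $g_i(-n_i)=g_i(n_i)$. Moreover $y(0)=0$, and $y(j)\geq1$ for $0<|j|\leq N/2$. Hence
\begin{equation}\label{origin}
g_*(0)=1,\qquad g_*(j)\leq s^K=O(n_0^{-2K})\qquad(0<|j|\leq N/2).
\end{equation}
Put $\gamma=\prod_{i=0}^kg_i(n_i)$. For large $n_0$ we have $s+p_i(n_i)^2\leq1$, and so $\gamma\geq s^{K(k+1)}$.

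Now let $\xi=\sum_je_j$. Then $v\xi=\xi$ and $\|\xi\|^2=N$. From \eqref{walks} we get
\[
\langle Z(f)\xi,\xi\rangle=\sum_{o=-N/2}^{N/2-1}\ \sum_{m\in\N^{k+1}}F(m)\,g_*(o)\prod_{i=0}^kg_i\big(o+n_i(m)\big)\prod_{j=1}^{|m|}(1-s)h(o+j).
\]
As $h(N/2)=0$, only terms with $o+|m|<N/2$ contribute. There are at most $N^{k+2}$ of them, and in each of them $F(m)=O(N^\nu)$.

Consider the term with $o=0$ and $n_i(m)=n_i$ for all $i$. Here $F(m)=f(x)$, and the last product is $1-O(Ts+T^3/N^2)=1-O(1/T)$. So this term equals $\gamma(f(x)+o(1))$.

In every other term, either $o\neq0$, or $o=0$ and some $n_i(m)$ is a nonnegative number different from $n_i$. So at least one weight is away from its peak. By \eqref{peak} and \eqref{origin}, the sum of all other terms is
\[
O\big(\gamma\,N^{k+2+\nu}\,n_0^{-2K}\big)=O\big(\gamma\,n_0^{2^{k+1}(k+2+\nu)-2K}\big)=o(\gamma),
\]
by the choice of $K$.

Finally $E(f)=O(s^{-\nu-k-2})$ and $sN\to0$. By the choice of $B$ we get
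\[
E(f)\,s^B\|\xi\|^2=O\big(s^{K(k+1)}\cdot sN\big)=o(\gamma).
\]
Since $(1-v)\xi=0$, we conclude that $\langle X(f)\xi,\xi\rangle=\gamma\,(2f(x)+o(1))$. This is negative for all large $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Apply Lemma \ref{ore} to the expressions $X(f)$, where $f$ runs through the monomials of degree at most $\delta$. By linearity we obtain $0\neq d\in\Q H$ and a linear map $f\mapsto b(f)$, defined over $\Q$, with $X(f)d=b(f)$ in all magnetic representations. Put
\[
\Phi(f)=M\,s\,d^*b(f),
\]
where the integer $M\geq1$ clears all denominators of the coefficients. Then
\begin{equation}\label{Phi}
\varrho(\Phi(f))=M\varrho(s)\,\varrho(d)^*\varrho(X(f))\varrho(d)
\end{equation}
for all magnetic $\varrho$. So $\Phi(f)-\Phi(f)^*$ vanishes in all magnetic representations, and $\Phi(f)$ is hermitian by Lemma \ref{generic}.

(i) $\Rightarrow$ (ii): In magnetic representations, $\Phi(f)$ is positive by \eqref{Phi} and Lemma \ref{sound}. In the remaining irreducible representations it vanishes, because $s$ does.

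(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i): Suppose that $f$ takes a negative value on $\Z^k$, and let $d'\neq0$. Then $dd'\neq0$, since $\C H$ is a domain. Choose $N$ as in Lemma \ref{complete}, and so large that Lemma \ref{generic} applies to $dd'$. By continuity there is $(\alpha,\beta)$ near $(1,1)$ such that, in $\varrho_{N,\alpha,\beta}$, the element $dd'$ is invertible and $X(f)$ is not positive. By \eqref{Phi}, $d'^*\Phi(f)d'$ is not positive in this representation.
\end{proof}

\begin{Cor}\label{undec}
The positivity problem for $H$ is co-r.e.-complete. It is thus undecidable for every finitely generated group that contains $H$. It is also undecidable whether $\|b\|=\lambda$ holds in $C^*(H)$, for a given hermitian $b\in\Z H$ and a given integer $\lambda$.
\end{Cor}

\begin{proof}
An integer polynomial $P$ has no integer zero if and only if $2P^2-1\geq0$ on $\Z^k$, that is, if and only if $a=\Phi(2P^2-1)$ is positive. Conversely, if a hermitian element of $\Z H$ is not positive, then this is witnessed by a vector in $\Z H\subseteq\ell^2(H)$. So the non-positive elements form an r.e.\ set.

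For the last statement, let $\lambda$ be the $\ell^1$-norm of $a$, and put $b=\lambda-a\geqslant0$. Since $a$ vanishes in the trivial representation, $\|b\|\geq\lambda$. Equality holds if and only if $a\geqslant0$.
\end{proof}

\begin{Rem}
Positivity in all representations up to a given dimension is decidable, by Tarski's theorem. So although $H$ is r.f.d., no computable function of $a$ bounds the dimension that is needed to see that $a$ is not positive.
\end{Rem}

It also follows that no recursively enumerable system of certificates can characterize the positive elements of $\Z H$. The following instance concerns sums of squares with a denominator.

\begin{Cor}
There is a positive $a\in\Z H$ such that $d^*ad\notin\Sigma^2\C H$ for all $0\neq d\in\C H$.
\end{Cor}

\begin{proof}
Given $a$ and a finite subset of $H$, Tarski's theorem decides whether $d^*ad=\sum_jq_j^*q_j$ for some $d\neq0$ and some $q_j$, all supported in this subset. So the polynomials $P$ for which $\Phi(2P^2-1)$ has such a certificate form an r.e.\ set. By Theorem \ref{embed} (iii), it is contained in the set of polynomials without integer zeros. The latter set is not r.e., so the inclusion is strict.
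\end{proof}

\section{Free Convexity}\label{convex}

We use the convex hulls of \cite{ant}. For a group $G$, the hull $\conv\Rep(\C G)$ consists of all unital completely positive maps on $C^*(G)$, and $\conv\Rep_{fd}(\C G)$ consists of the compressions of finite-dimensional representations. At scalar level, the first one is the state space. The \emph{projection} of such a hull to a finite-dimensional unital $*$-subspace $\mathcal V\subseteq\C G$ is the set of restrictions to $\mathcal V$. At matrix level $p$, the projection of $\conv\Rep(\C G)$ is dual to the cone of positive elements in $\mathcal V\otimes\mathbb M_p(\C)$, and one of them is semialgebraic if and only if the other one is \cite[Section 4]{ant}. We start on the dual side.

\begin{Def}
A \emph{spectrahedron over $G$} is a set of the form
\[
\{r\in\R^n\mid a_0+r_1a_1+\cdots+r_na_n\geqslant0\}
\]
with hermitian $a_0,\ldots,a_n\in\C G$. We call it \emph{integral} if the $a_i$ can be chosen in $\Z G$.

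We identify $\ell\in\Z^{n+1}$ with the affine function $\ell(r)=\ell_0+\sum_i\ell_ir_i$. A convex set $C\subseteq\R^n$ is \emph{effectively closed} if $C=\{r\mid\ell(r)\geq0\text{ for all }\ell\in\mathcal L\}$ for some r.e.\ set $\mathcal L\subseteq\Z^{n+1}$.
\end{Def}

Recall that the lineality space of a nonempty closed convex set consists of the directions of the lines contained in it. For compact sets it is zero.

\begin{Thm}\label{char}
For a nonempty closed convex set $C\subseteq\R^n$, the following are equivalent:
\begin{itemize}
\item[(i)] $C$ is an integral spectrahedron over $H$.
\item[(ii)] $C$ is effectively closed, and its lineality space is spanned by rational vectors.
\end{itemize}
\end{Thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Testing in the regular representation, we see that $C$ is defined by the inequalities
\[
\langle a_0\xi,\xi\rangle+\sum_ir_i\langle a_i\xi,\xi\rangle\geq0\qquad(\xi\in\Z H).
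\]
A vector $r$ lies in the lineality space if and only if both $\pm\sum_{i\geq1}r_ia_i$ are positive. This means $\sum_{i\geq 1}r_ia_i=0$, which is a rational system of linear equations.

(ii) $\Rightarrow$ (i): Let $\mathcal L$ define $C$. Each $\ell\in\mathcal L$ is constant along the lineality space. After a rational change of coordinates we may factor out this space, and assume that $C$ contains no line. The closed cone generated by $\{1\}\times C$ is then pointed, so its dual cone has interior points. Hence there is $\ell^\circ\in\Z^{n+1}$ with
\[
\ell^\circ(r)\geq\max\{1,|r_1|,\ldots,|r_n|\}\qquad(r\in C).
\]
Choose an integer polynomial $P(\ell,z)$ such that $\ell\in\mathcal L$ if and only if $P(\ell,z)=0$ for some integer vector $z$. Consider the polynomial
\[
f_r(\ell,z)=\ell(r)+P(\ell,z)^2\,(\ell_0^2+\cdots+\ell_n^2)\,\ell^\circ(r)
\]
in the variables $(\ell,z)$. It depends affinely on $r$, with integer coefficients.

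Let $r\in C$, and let $(\ell,z)$ be an integer point. If $P(\ell,z)=0$, then $f_r(\ell,z)=\ell(r)\geq0$. Otherwise the second summand is at least $\sum_i|\ell_i|\cdot\ell^\circ(r)\geq|\ell(r)|$, so again $f_r(\ell,z)\geq0$. If $r\notin C$, then $\ell(r)<0$ for some $\ell\in\mathcal L$, and $f_r(\ell,z)<0$ for a corresponding $z$. By Theorem \ref{embed} we get $C=\{r\mid\Phi(f_r)\geqslant0\}$.
\end{proof}

\begin{Ex}\label{three}
(1) Let $S$ be an r.e.\ set of positive integers. Let $C\subseteq[0,1]^2$ be defined by
\[
r_2-\frac{2r_1}e+\frac1{e^2}\geq\frac1{e^2(e+1)^2}\qquad(e\in S).
\]
At the point $(1/t,1/t^2)$ the left side equals $(1/t-1/e)^2$. So for a positive integer $t$, this point lies in $C$ if and only if $t\notin S$. We obtain three hermitian elements $a_0,a_1,a_2\in\Z H$ with
\[
t^2a_0+ta_1+a_2\geqslant0\quad\Longleftrightarrow\quad t\notin S .
\]
Thus positivity is undecidable already in one fixed three-dimensional subspace of $\C H$.

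(2) Let $\tau>0$ be the limit of a computable decreasing sequence of rational numbers. Then $[0,\tau]$ is effectively closed. So $\tau$ is the best constant in an inequality $a\geqslant\tau b$ with $a,b\in\Z H$. Such a number need not be computable, although $\|a\|$ and $\|b\|$ are.
\end{Ex}

If one real coefficient is allowed, the restriction to effectively closed sets disappears. We use an effective version of Grz\k{a}\'slewicz's universal convex set \cite{grz}.

\begin{Thm}\label{univ}
For every $n$ there are hermitian $a_0,\ldots,a_{n+2}\in\Z H$ with the following property. For every compact convex set $C\subseteq[-1,1]^n$ there is $t\in[0,1]$ such that
\[
C=\{r\in\R^n\mid a_0+r_1a_1+\cdots+r_na_n+ta_{n+1}+t^2a_{n+2}\geqslant0\}.
\]
In particular, every compact convex set is a spectrahedron over $H$.
\end{Thm}

\begin{proof}
Fix a computable enumeration $\ell^{(1)},\ell^{(2)},\ldots$ of $\Z^{n+1}$. For $\epsilon\in\{0,1\}^J$, let $I_\epsilon$ be the closed interval of length $3^{-J}$ with left endpoint $\sum_{j\leq J}2\epsilon_j3^{-j}$. Put
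\[
S_J=\bigcup_{\epsilon\in\{0,1\}^J}\big\{(r,t,t^2)\mid t\in I_\epsilon,\ r\in[-1,1]^n,\ \ell^{(j)}(r)\geq0\text{ whenever }\epsilon_j=1\big\}.
\]
These are decreasing compact semialgebraic sets, defined over $\Q$. Their intersection $S$ is nonempty. By compactness, an integer affine function is strictly positive on $S$ if and only if it is strictly positive on some $S_J$. By Tarski's theorem these functions form an r.e.\ set, and by separation they define the compact set $\conv S$. So $\conv S$ is an integral spectrahedron, by Theorem \ref{char}.

Given $C$, put $\epsilon_j=1$ if $\ell^{(j)}\geq0$ on $C$, and $\epsilon_j=0$ otherwise. Let $t=\sum_j2\epsilon_j3^{-j}$. The fiber of $S$ over $(t,t^2)$ is $C$. Since the parabola is strictly convex, the fiber of $\conv S$ over this point is the same.
\end{proof}

For the hull itself, this says that every convex body is a projective image of one fixed projection, up to closure.

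\begin{Cor}
For every $n\geq1$ there is a finite-dimensional unital $*$-subspace $\mathcal V\subseteq\C H$ with the following property. For every compact convex $D\subseteq\R^n$ with $0$ in its interior there are hermitian $b_0,\ldots,b_n\in\mathcal V$ such that $D$ is the closure of
\[
D'=\Big\{\frac{(\varphi(b_1),\ldots,\varphi(b_n))}{\varphi(b_0)}\ \Big|\ \varphi\colon\C H\to\C,\ \varphi\in\conv\Rep_{fd}(\C H),\ \varphi(b_0)\neq0\Big\}.
\]
\end{Cor}

\begin{proof}
Let $\mathcal V$ be spanned by $1$ and the elements from Theorem \ref{univ}. The polar
\[
C=\{r\mid1+\langle r,q\rangle\geq0\text{ for all }q\in D\}
\]
is compact and has $0$ in its interior. After rescaling, Theorem \ref{univ} gives $b_i\in\mathcal V$ with $C=\{r\mid b_0+\sum_ir_ib_i\geqslant0\}$. Every state $\varphi$ satisfies $\varphi(b_0)\geq0$, and $\varphi(b_0)=0$ forces $\varphi(b_i)=0$ for all $i$. So $D'$ is convex. Since $H$ is r.f.d., the polar of $D'$ is $C$. By the bipolar theorem, $D$ is the closed convex hull of $D'\cup\{0\}$. As $0$ is not an extreme point of $D$, it is the closure of $D'$.
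\end{proof}

So far we have used subspaces $\mathcal V$ of high degree. One can instead stay with the generators $u,v$ and raise the matrix level. The argument is the linearization trick for unitaries, in a form close to \cite{bc}.

\begin{Cor}\label{harper}
There is a number $p$ such that no algorithm decides, for integer $p\times p$ matrices $A_0=A_0^t,A_1,A_2$, whether
\[
A_0\otimes1+A_1\otimes u+A_1^t\otimes u^{-1}+A_2\otimes v+A_2^t\otimes v^{-1}
\]
is positive in all finite-dimensional unitary representations of $H$.
\end{Cor}

\begin{proof}
Let $\mathcal B_R$ be the ball of radius $R$ in $H$, with respect to $u$ and $v$. Let $A(r)$ be a hermitian matrix over $\R H$ that is supported in $\mathcal B_{2R}$ and depends affinely on $r\in[0,1]^2$, with rational coefficients. Let $w$ be the block column with entries $I\otimes g$ for $g\in\mathcal B_R$. Then $A(r)=w^*G_0(r)w$ for a real symmetric matrix $G_0(r)$, again affine in $r$ with rational coefficients. Choose an integer $\mu$ such that $G(r)=\mu I-G_0(r)$ is positive definite on $[0,1]^2$. Then $A(r)$ is the Schur complement of the lower right corner in
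\[
\begin{pmatrix}\mu|\mathcal B_R|\,I&w^*G(r)\\ G(r)w&G(r)\end{pmatrix}.
\]
So the two matrices are positive in the same representations, and the new one is supported in $\mathcal B_R$. Start with $a_0+r_1a_1+r_2a_2$ from Example \ref{three} (1), for a non-recursive $S$, and repeat this step until $R=1$. Then substitute $r=(1/t,1/t^2)$ and clear denominators.
\end{proof}

In the language of free convexity, it is undecidable whether the matrix convex hull of the finite-dimensional Heisenberg pairs $(u,v)$ lies in a given free spectrahedron of size $p$. The operators in Corollary \ref{harper} are the nearest-neighbour Hamiltonians of one particle with $p$ internal states on $\Z^2$, in a constant magnetic field. The case $p=1$ includes the Harper operator, whose spectra form the Hofstadter butterfly.

We close with a dichotomy.

\begin{Thm}\label{dich}
For a finitely generated group $G$ of polynomial growth, the following are equivalent:
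\begin{itemize}
\item[(i)] $G$ is virtually abelian.
\item[(ii)] The positivity problem for $G$ is decidable.
\item[(iii)] All projections of $\conv\Rep(\C G)$ are semialgebraic at each finite matrix level.
\item[(iv)] Some compact convex set is not a spectrahedron over $G$.
\end{itemize}
\end{Thm}

\begin{proof}
Let $\Z^m$ have index $q<\infty$ in $G$. The regular representation embeds $C^*(G)$ into $\mathbb M_q(C(\T^m))$, and it maps $\Z G$ computably to matrices of integer Laurent polynomials. By Tarski's theorem, positivity is decidable, and the positive cone in each $\mathcal V\otimes\mathbb M_p(\C)$ is semialgebraic. This gives (ii), (iii) and (iv).

If $G$ is not virtually abelian, then by Gromov's theorem \cite{gro} it has a torsion-free nilpotent subgroup of finite index that is not abelian. In this subgroup, choose a non-central element $u$ of the second center, and an element $v$ that does not commute with $u$. Their commutator is central and has infinite order. So the resulting homomorphism $H\to G$ is injective on the center of $H$, and hence injective. Now (ii) fails by Corollary \ref{undec}. By Theorem \ref{univ}, (iv) fails, and by duality so does (iii).
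\end{proof}

\begin{Rem}
The undecidability and universality statements pass to all finitely generated groups containing $H$. Examples are ${\rm SL}_3(\Z)$ and all polycyclic groups that are not virtually metabelian. Our construction relies on the small central parameter $s$, and it does not cover $\Z^2\rtimes\Z$ with a hyperbolic matrix. We also do not know whether invertibility in $C^*(H)$, or membership in $\Sigma^2\C H$ itself, is decidable.
\end{Rem}

\end{document}
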